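# The age of information beyond finite state spaces: exact laws and the exact range of the moment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yates proved that, in a status-update network driven by a finite Markov chain, a nonnegative solution of the first-moment equations guarantees convergence of all age moments and of the moment generating function (MGF) near zero. We determine exactly which countable chains can replace the finite ones: the conclusion holds for every network over a chain if and only if the chain is exponentially ergodic. We also find the sharp condition for each individual moment and identify the joint stationary law. For finite chains we find the exact domain of the joint MGF. Our model allows infinite buffers and nodes that keep the freshest of several updates. We then obtain the age distribution of any number of M/M/1 FCFS queues in tandem, and extend Yates's sampling theorem from lines to arbitrary graphs.

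## 1. Previous results and what is new

Yates [1, Theorem 1] considers ages that grow at unit rate and are copied or set to zero at the transitions of a finite ergodic chain. If the first-moment equations have a nonnegative solution, then all marginal moments converge, and the marginal MGFs converge for $s$ below some $s_0>0$.

The strongest related results I know are the following.

- **Joint moments.** Abd-Elmagid and Dhillon [2] extend the theorem to joint moments and MGFs in the same finite model, assuming that the stationary joint first moments exist.
- **Gossip.** With independent Poisson links and nodes that keep the freshest update, means and MGFs are known [3,4]. Maranzatto and Michelen [5] identify the age with a first-passage percolation distance.
- **Particular finite queues.** Exact laws have been found using absorbing chains [6] and time reversal [7].
- **Renewal sampling.** Results cover lines [1, Theorem 6], trees and fully connected networks [8], and the order of magnitude on rings [9].
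- **M/M/1 FCFS tandems.** The law is known for one queue [10], and the mean for two [11,12]. Miguelez et al. [13] give bounds for longer tandems and describe that model as unsolved. A formula for the mean was proposed in [14]; Section 6 shows that it is not exact.

The new results are these.

1. For countable chains, Yates's hypothesis is necessary as well as sufficient for stationarity, and is equivalent to a reachability condition. It yields the whole joint law and convergence in total variation (Theorem 1).
2. There are necessary and sufficient conditions on the chain for a finite mean to imply a finite $p$-th moment, or a finite MGF (Theorem 2, the main result).
3. For finite chains, the joint MGF is finite exactly on an explicit polyhedron. No hypothesis on joint moments is needed (Theorem 3).
4. The age in an FCFS tandem of any length has a closed-form law and mean (Theorem 4).
5. On any graph with independent stationary links, the age has the law of a shortest-path distance (Theorem 5).

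Tracing information backwards is the classical duality method of interacting particle systems, used for ages in [5,7]. Age-dependent transition rates [15] are outside our model.

## 2. Model and main theorems

An **age system** has a countable state set $Q$. Each state $q$ has a finite nonempty set $I_q$ of registers, with $0\notin I_q$. Register $j$ holds an age $x_j\ge0$ that grows at unit rate. Put $x_0\equiv0$.

There are countably many transitions. Transition $l$ goes from $q_l$ to $q'_l$ at rate $\lambda_l>0$ and sets
$$x'_j=\min_{i\in a_l(j)}x_i\quad(j\in I_{q'_l}),\qquad \emptyset\ne a_l(j)\subseteq I_{q_l}\cup\{0\}.$$
Self-transitions and parallel transitions are allowed. We assume that $d_q=\sum_{l:q_l=q}\lambda_l\in(0,\infty)$, and that $q(t)$ is irreducible and nonexplosive with stationary distribution $\pi$.

Yates's model is the case where $Q$ is finite, $I_q$ does not depend on $q$, and every $a_l(j)$ is a singleton.

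### Lineages

For nonempty $J\subseteq I_q\cup\{0\}$ write $x_J=\min_{j\in J}x_j$. Call $J$ *dead* if $0\in J$, and *live* otherwise. Put $a_l(0)=\{0\}$ and $a_l(J)=\bigcup_{j\in J}a_l(j)$, so that $x'_J=x_{a_l(J)}$.

The *reversed chain* $\hat q$ traverses $l$ from $q'_l$ to $q_l$ at rate
$$\hat\lambda_l=\pi_{q_l}\lambda_l/\pi_{q'_l}.$$
By the balance equations, its total rate in state $q$ is $d_q$.

The *lineage* $J(t)$ starts at $J$ and is mapped by $a_l$ whenever $\hat q$ traverses $l$. All lineages use the same path of $\hat q$. Let $\tau_J$ be the time at which $J(t)$ becomes dead. Write $\tau_j=\tau_{\{j\}}$ and $\tau_*=\max_{j\in I_{\hat q(0)}}\tau_j$. Then $\tau_J=\min_{j\in J}\tau_j$.

Form a digraph on the pairs $(q,j)$ and one extra vertex $0$. For each $i\in a_l(j)$, draw an arc from $(q'_l,j)$ to $(q_l,i)$, or to $0$ if $i=0$.

**Condition (C).** Every vertex has a directed path to $0$.

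### Balance equations

For a tuple $\mathbf J=(J_1,\dots,J_m)$, with repetitions allowed, let $a_l$ act on each entry. Let $\mathbf J\setminus i$ omit the $i$-th entry. The moment equations, for tuples of live sets, are
$$d_q\,v_{q,\mathbf J}=\sum_{i=1}^m v_{q,\mathbf J\setminus i}+\sum_{l:q'_l=q}\lambda_l\,v_{q_l,a_l(\mathbf J)}.\tag{1}$$
Here $v_{q,\mathbf J}=\pi_q$ for the empty tuple, and $v_{q,\mathbf J}=0$ if some entry is dead.

For $s\in\mathbb R^m$, the MGF equations, for tuples with at least one live entry, are
$$\Big(d_q-\sum_{i:J_i\text{ live}}s_i\Big)w_{q,\mathbf J}=\sum_{l:q'_l=q}\lambda_l\,w_{q_l,a_l(\mathbf J)}.\tag{2}$$
Here $w_{q,\mathbf J}=\pi_q$ if all entries are dead.

The equations may be imposed on any family of pairs $(q,\mathbf J)$ closed under the lineage dynamics. The *first-moment equations* are (1) with $m=1$, on the family generated by the singletons. In Yates's model, (1) with $\mathbf J=(\{j\},\dots,\{j\})$ and (2) with $\mathbf J=(\{j\})$ are his equations.

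**Theorem 1.**

(a) The following are equivalent:

- (i) condition (C);
- (ii) the first-moment equations have a finite nonnegative solution;
- (iii) the process $(q(t),x(t))$ has a stationary law.

Call the system *stable* in this case, and assume stability in (b)–(d).

(b) The stationary law is unique. It is the law of
$$(\bar q,X)=\big(\hat q(0),(\tau_j)_{j\in I_{\hat q(0)}}\big),\qquad \hat q(0)\sim\pi.$$
The process converges to it in total variation from every initial law. If $q(0)\sim\pi$ and $x(0)=0$, the total variation distance at time $t>0$ equals $P(X_*>t)$, where $X_*=\max_jX_j$.

(c) Given the moments of order $m-1$, the moments $E[X_{J_1}\cdots X_{J_m};\bar q=q]$ form the minimal $[0,\infty]$-valued solution of (1). Any nonnegative solution with $\sum_qd_q\max_{\mathbf J}v_{q,\mathbf J}<\infty$ equals this one.

The numbers $E[\exp(\sum_is_iX_{J_i});\bar q=q]$ are all finite if and only if (2) has a finite nonnegative solution. They then form the minimal such solution.

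(d) If $M=\sup_{q,j}E[X_j\mid\bar q=q]<\infty$, then
$$E[X_j^m\mid\bar q=q]\le m!\,M^m,\qquad E[e^{sX_j}\mid\bar q=q]\le\frac1{1-sM}\quad(0\le s<1/M).$$

Now fix the chain $q(t)$. A *system over $q$* is an age system whose discrete state has the same generator; self-transitions do not affect the generator. Let $H_F=\inf\{t\ge0:q(t)\in F\}$. Fix a state $o$ and write $H_o=H_{\{o\}}$. A variable $Z$ *has an exponential moment* if $Ee^{\delta Z}<\infty$ for some $\delta>0$.

**Theorem 2 (exact range of the moment theorem).** For every real $p>1$, the following are equivalent.

- (P1) $E_\pi H_o^p<\infty$.
- (P2) Every stable system over $q$ has $EX_*^p<\infty$.
- (P3) Every stable one-register system over $q$ with $EX<\infty$ has $EX^p<\infty$.

The following are also equivalent.

- (E1) Under $P_\pi$, $H_o$ has an exponential moment.
- (E2) In every stable system over $q$, $X_*$ has an exponential moment.
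- (E3) In every stable one-register system over $q$ with all moments finite, $X$ has an exponential moment.

Moreover, let $\Phi(u)=(1+u)^p$ or $\Phi(u)=e^{\delta u}$ with $\delta>0$. If a stable system has $E\Phi(X_*)<\infty$, then
$$Ef(q(t),x(t))\to Ef(\bar q,X)$$
from every deterministic initial state, for every measurable $f$ with $|f(q,x)|\le\Phi(\max_jx_j)$.

Condition (E1) is the hitting-time form of exponential ergodicity. Every finite chain satisfies it, so Theorems 1 and 2 contain Yates's theorem and its joint version. Stable open Jackson networks also satisfy it [16], so the theorems cover infinite buffers, feedback and overtaking. By (E3), no condition on the chain weaker than (E1) suffices.

For the next theorem, let $Q$ be finite, let the system be stable, and let registers $1,\dots,k$ belong to every $I_q$. Consider the chain
$$Y(t)=(\hat q(t),J_1(t),\dots,J_k(t)),\qquad \hat q(0)\sim\pi,\quad J_i(0)=\{i\}.$$
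Identify all dead sets, and absorb $Y$ when all $k$ sets are dead. Let $\alpha$ be its initial law and $G$ its generator restricted to the reachable non-absorbed states.

For nonempty $K\subseteq\{1,\dots,k\}$, let $G_K$ be the block of $G$ on the states whose set of live indices is exactly $K$. Put
$$\theta_K=-\max\operatorname{Re}\operatorname{spec}G_K,\qquad s(K)=\sum_{i\in K}s_i,$$
with $\theta_K=\infty$ for an empty block. Let $\Delta_s$ be the diagonal matrix equal to $s(K)$ on block $K$.

**Theorem 3 (exact MGF domain).** The vector $(X_1,\dots,X_k)$ is multivariate phase-type in the sense of [17], and every $\theta_K$ is positive. For $s\in\mathbb R^k$,
$$Ee^{s\cdot X}<\infty\iff s(K)<\theta_K\ \text{ for every nonempty }K.$$
On this polyhedron,
$$Ee^{s\cdot X}=\alpha(-G-\Delta_s)^{-1}(-G\mathbf 1).$$
For every $s\in\mathbb R^k$ and every deterministic initial state, $Ee^{s\cdot x(t)}\to Ee^{s\cdot X}$ in $(0,\infty]$.

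## 3. Proof of Theorem 1

Take the stationary chain on the whole time axis, recording the labels of its transitions. Read backwards from time $0$, it is the reversed chain. Indeed, holding rates agree, and the identities $\pi_{q_l}\lambda_l=\pi_{q'_l}\hat\lambda_l$ equate the densities of each finite path and its reversal.

Start the ages at time $-t$ with a vector $x$. Since $x'_J=x_{a_l(J)}$, the quantity $u+x_{J(u)}(-u)$ is constant up to the death of the lineage, when its second term is zero. Therefore, with $J(0)=\{j\}$,
$$x_j(0)=\begin{cases}\tau_j,&\tau_j\le t,\\ t+x_{J(t)},&\tau_j>t.\end{cases}\tag{3}$$

We use a standard estimate for random sums.

**Lemma 1.** Let $\xi_k\ge0$ be adapted to $(\mathcal F_k)$. Let $N\ge1$ be a stopping time with $P(N\ge k)\le C\gamma^k$, where $\gamma<1$. Put $\Sigma=\sum_{k\le N}\xi_k$.

- If $a\ge1$ and $E[\xi_k^a\mid\mathcal F_{k-1}]\le B$ for all $k$, then $E\Sigma^a<\infty$.
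- If $\varepsilon>0$ and $E[e^{\varepsilon\xi_k}\mid\mathcal F_{k-1}]\le B$ for all $k$, then $\Sigma$ has an exponential moment.

*Proof.* Since $\{N\ge k\}\in\mathcal F_{k-1}$, Minkowski's inequality gives $\|\Sigma\|_a\le\sum_k(BC\gamma^k)^{1/a}$.

For $2\delta\le\varepsilon$, the Cauchy–Schwarz and conditional Jensen inequalities give
$$Ee^{\delta\Sigma}\le\sum_k\big(Ee^{2\delta(\xi_1+\dots+\xi_k)}\big)^{1/2}P(N=k)^{1/2}\le\sum_kB^{k\delta/\varepsilon}(C\gamma^k)^{1/2}.$$
This is finite for small $\delta$. ∎

A *cycle* of $\hat q$ starts at $o$ and ends at the first transition that lands in $o$, possibly a self-transition. Successive cycles are i.i.d. Their duration $R$ has finite mean by positive recurrence. Let $\hat H_o$ be the hitting time of $o$ by $\hat q$.

**Lemma 2.** Under (C), some finite reversed path from $o$ to $o$ kills every nonempty subset of $I_o$. Consequently, for some $L\ge1$,
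$$\tau_*\le\hat H_o+\xi_1+\dots+\xi_N.\tag{4}$$
Here the $\xi_k$ are the durations of successive blocks of $L$ cycles after $\hat H_o$, and $N$ is a geometric stopping time for these blocks.

*Proof.* Treat the registers $j\in I_o$ in turn. Suppose the path built so far takes $(o,\{j\})$ to a live pair $(q,J)$. Choose $i\in J$ and append the transitions along a path from $(q,i)$ to $0$. This kills the lineage of $j$, and dead sets stay dead. Finally append a path to $o$. The resulting path kills all singletons, hence all nonempty subsets.

Let $L$ be its number of cycles. Each block follows this path independently with the same positive probability. Let $N$ be the index of the first block that does. ∎

**Potentials.** Let $Y(t)=(\hat q(t),\mathbf J(t))$, and let $\sigma$ be the first time some entry dies. For $f\ge0$, the function $u(y)=E_y\int_0^\sigma f(Y(t))\,dt$ is the minimal $[0,\infty]$-valued solution of
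$$d_q\,u(q,\mathbf J)=f(q,\mathbf J)+\sum_{l:q'_l=q}\hat\lambda_l\,u(q_l,a_l(\mathbf J)),\tag{5}$$
with $u=0$ when an entry is dead. To see this, iterate (5) starting from zero. The $N$-th iterate is the expected integral up to the $N$-th transition. It lies below every nonnegative solution and increases to $u$.

Multiplying (5) by $\pi_q$ gives an equation of the form (1) for $v=\pi u$. In particular, with or without stability, $\pi_qE_q\tau_J$ is the minimal solution of the first-moment equations.

**Part (a).** Under (C), Lemmas 1 and 2 and positive recurrence give $E_q\tau_*<\infty$ for every $q$. This proves (ii). Conversely, (ii) and minimality give $E_q\tau_j<\infty$. So every lineage can die, which is (C).

Assume (C), and start with $q(0)\sim\pi$ and $x(0)=0$. By (3), the law at time $t$ is that of $(\hat q(0),(\tau_j\wedge t)_j)$. It is within $P(\tau_*>t)\to0$ of the law in (b). A total variation limit of a Markov process is stationary, so (iii) holds.

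If (C) fails at $(q,j)$, then (3) gives $x_j(t)\ge t$ whenever $q(t)=q$. A stationary law would give mass $\pi_q$ to the event $\{\bar q=q,\ X_j\ge t\}$ for every $t$. This is impossible.

**Part (b).** Run two copies from arbitrary initial laws independently until their discrete states meet. They meet almost surely, because the product chain is irreducible and positive recurrent. From then on, use the same transitions in both.

By recurrence, the path of Lemma 2 is eventually traversed forwards. After that the two age vectors agree, by (3). This proves convergence and uniqueness.

We already have the upper bound on the distance. For the lower bound, take the event that some age equals $t$. At time $t$ it has probability $P(\tau_*\ge t)$. Under the stationary law it has probability zero, because almost surely no transition occurs at a prescribed time.

**Part (c).** With $\sigma=\min_i\tau_{J_i}$,
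$$\prod_i\tau_{J_i}=\int_0^\sigma\sum_i\prod_{k\ne i}(\tau_{J_k}-t)\,dt.$$
By the Markov property, $h(q,\mathbf J)=E_q\prod_i\tau_{J_i}$ is the potential of $f(q,\mathbf J)=\sum_ih(q,\mathbf J\setminus i)$. This proves minimality.

Let $v$ be a solution satisfying the summability condition. Put $g=v/\pi-h\ge0$ and $b(q)=\max_{\mathbf J}v_{q,\mathbf J}/\pi_q$. The function $g$ solves (5) with $f=0$. Writing $\hat q_N$ for the state after $N$ transitions, we get
$$g(q,\mathbf J)\le E_q[b(\hat q_N);\ \text{no entry is dead after $N$ transitions}].$$
The measure $\pi_rd_r$ is invariant for $(\hat q_N)$, so $P_q(\hat q_N=r)\le\pi_rd_r/(\pi_qd_q)$. Since $\sum_r\pi_rd_rb(r)<\infty$, the variables $b(\hat q_N)$ are uniformly integrable. The probability of the event tends to zero, so $g=0$.

For the MGF, condition on the first transition. This shows that the MGF values solve (2) when they are finite.

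Conversely, take a finite nonnegative solution $w$ of (2). Induction on the number of transitions needed to kill all entries shows that both factors on the left of (2) are positive. Divide by the first factor, iterate $N$ times, and discard the unabsorbed terms. This gives
$$w_{q,\mathbf J}\ge\pi_qE_q\big[e^{\sum_is_i\tau_{J_i}};\ \text{all entries die within $N$ transitions}\big].$$
Now let $N\to\infty$.

**Part (d).** This is Khasminskii's argument. The function $h_m(q,J)=E_q\tau_J^m$ is the potential of $mh_{m-1}$. The potential of $1$ is $h_1\le M$. Hence $h_m\le m!\,M^m$ by induction, and summing the exponential series gives the MGF bound. ∎

## 4. Proof of Theorem 2

Under $P_\pi$, the event $\{H_F>t\}$ says that the chain avoids $F$ during an interval of length $t$. So $H_F$ has the same law for $q$ and $\hat q$, and this law depends only on the generator. The next lemma is a classical solidarity property, proved here for completeness.

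**Lemma 3.** Let $F$ be finite and nonempty. If $E_\pi H_F^p<\infty$, then $ER^{p+1}<\infty$ and $E_\pi H_o^p<\infty$. If $H_F$ has an exponential moment, so do $R$ and $H_o$.

*Proof.* Enlarging $F$ decreases $H_F$, so assume $o\in F$. For $\hat q$ started at $i\in F$, let $W_i\ge0$ be the time from its first transition until it is next in $F$.

In stationarity, transitions from $i$ occur with intensity $\pi_id_i$. Decomposing according to the last exit from $F$ before time zero gives
$$P_\pi(H_F>t)=\sum_{i\in F}\pi_id_i\int_0^\infty P(W_i>u+t)\,du.\tag{6}$$
Thus $E_\pi H_F^p<\infty$ exactly when all $EW_i^{p+1}<\infty$. Likewise, $H_F$ has an exponential moment exactly when all the $W_i$ do.

The states reached at successive transitions landing in $F$ form a finite irreducible chain. So the number of these transitions needed to land in $o$ has a geometric tail. Given the past, each gap between them is distributed as an $\mathrm{Exp}(d_i)$ variable plus $W_i$, for some $i\in F$. Lemma 1 gives the claims about $R$.

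Finally apply (6) with $F=\{o\}$, where $W_o\le R$. ∎

**(P1)⇒(P2) and (E1)⇒(E2).** Lemma 3 gives the required moment of $R$, hence of each block duration in (4). Apply Lemma 1 to (4).

**(P2)⇒(P3) and (E2)⇒(E3)** are immediate.

For the converses, take $r:Q\to[0,1]$. Build a one-register system whose age is unchanged when the state changes, and is reset to zero by a self-transition of rate $r(q)$. Omit that transition where $r(q)=0$. The system is stable unless $r\equiv0$. Its lineage lifetime $X(r)$ satisfies
$$P(X(r)>t)=E_\pi\exp\Big(-\int_0^tr(q(u))\,du\Big).\tag{7}$$
In particular,
$$r\le\varepsilon\text{ outside }F\quad\Longrightarrow\quad P(X(r)>t)\ge e^{-\varepsilon t}P_\pi(H_F>t).\tag{8}$$

**(P3)⇒(P1).** Suppose (P1) fails. By Lemma 3, $E_\pi H_F^p=\infty$ for every finite $F$.

*Claim.* If $\inf r>0$ and $\eta,B>0$, there is $r'\le r$ with
$$\inf r'>0,\qquad EX(r')\le EX(r)+\eta,\qquad EX(r')^p\ge B.$$

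We may assume $EX(r)^p<B$, since otherwise $r'=r$ works. For finite $F$ and $\varepsilon\in(0,1]$, let $r_{F,\varepsilon}$ equal $r$ on $F$ and $\varepsilon r$ outside $F$.

By (7) and dominated convergence, $EX(r_{F,\varepsilon})^p$ is finite and continuous in $\varepsilon$. By (8), it tends to infinity as $\varepsilon\downarrow0$. So it equals $B$ at some $\varepsilon_F$.

As $F\uparrow Q$, we have $r_{F,\varepsilon_F}\to r$ pointwise. By (7), $X(r_{F,\varepsilon_F})\to X(r)$ in law. These variables are bounded in $L^p$ with $p>1$, so their means converge too. Taking $F$ large proves the claim.

Start from $r_0\equiv1$ and apply the claim with $\eta=2^{-k}$ and $B=k$, for $k=1,2,\dots$. This gives $r_k\downarrow r_\infty$. By monotone convergence in (7),
$$EX(r_\infty)\le2,\qquad EX(r_\infty)^p=\infty.$$
The first bound shows that $r_\infty\not\equiv0$. Hence (P3) fails.

**(E3)⇒(E1).** Suppose (E1) fails. By Lemma 3, no $H_F$ with $F$ finite has an exponential moment.

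Choose finite sets $F_k\uparrow Q$ with $F_0=\emptyset$ and $\pi(Q\setminus F_k)\le2^{-k}$. Put $r=k^{-1/2}$ on $F_k\setminus F_{k-1}$.

By Markov's inequality, the chain spends more than half of $[0,k]$ outside $F_k$ with probability at most $2^{1-k}$. So (7) gives
$$P(X(r)>k)\le2^{1-k}+e^{-\sqrt k/2},$$
and all moments are finite.

For any $\delta>0$, we have $r\le\delta/2$ outside some finite $F$. By (8),
$$Ee^{\delta X(r)}\ge\delta\int_0^\infty e^{\delta t/2}P_\pi(H_F>t)\,dt=\infty.$$
Hence (E3) fails.

**Convergence.** The process started at $(q,x)$ and run for time $t$ is obtained from (3) by conditioning on $q(-t)=q$. This event has probability $\pi_q$. Therefore, for all $t$ and $u$,
$$P_{q,x}\big(\max_jx_j(t)>u\big)\le\pi_q^{-1}P\big(X_*+\|x\|_\infty>u\big).$$
So the variables $f(q(t),x(t))$ are uniformly integrable. They converge in law by Theorem 1(b), so their means converge. ∎

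## 5. Proof of Theorem 3

By Theorem 1(b), $X_i$ is the time at which the finite chain $Y$ enters the closed set of states in which $J_i$ is dead. This is the definition in [17]. Absorption is certain, so $e^{tG_K}\to0$ and $\theta_K>0$.

Let $K(t)$ be the set of live indices at time $t$. Then
$$s\cdot X=\int_0^\infty s(K(t))\,dt,\qquad Ee^{s\cdot X}=\int_0^\infty\alpha e^{t(G+\Delta_s)}(-G\mathbf 1)\,dt.$$
The second identity is the Feynman–Kac formula, integrated over the absorption time.

Since $K(t)$ only decreases, $G+\Delta_s$ is block triangular, with diagonal blocks $G_K+s(K)I$. If $s(K)<\theta_K$ for all $K$, its eigenvalues have negative real parts. The integral then converges to the stated expression.

Suppose instead that $s(K)\ge\theta_K$ for some $K$. By the Perron–Frobenius theorem, $G_Ku=-\theta_Ku$ for some nonzero $u\ge0$. Scale $u$ so that its maximum is $1$, attained at a state $y$. The exit time $\sigma$ from block $K$ satisfies
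$$P_y(\sigma>t)=(e^{tG_K}\mathbf 1)(y)\ge(e^{tG_K}u)(y)=e^{-\theta_Kt}.$$
Hence $E_ye^{s(K)\sigma}=\infty$.

Put $\psi(z)=E_z\exp\int_0^\infty s(K(t))\,dt$. The minimum $c$ of $\psi$ over the finitely many states, absorbed states included, lies in $(0,1]$. The strong Markov property gives $\psi(y)\ge cE_ye^{s(K)\sigma}=\infty$. Since $y$ is reachable, $Ee^{s\cdot X}=\infty$.

It remains to prove convergence. If $Ee^{s\cdot X}=\infty$, use convergence in law and Fatou's lemma.

Otherwise write $\tau\wedge t=(\tau_i\wedge t)_{i\le k}$. The function $t\mapsto s\cdot(\tau\wedge t)$ is piecewise linear and eventually constant, with breakpoints at the $\tau_i$. So
$$Z:=\sup_te^{s\cdot(\tau\wedge t)}\le1+\sum_ie^{s\cdot(\tau\wedge\tau_i)}.$$
The strong Markov property at $\tau_i$ gives $Ee^{s\cdot(\tau\wedge\tau_i)}\le c^{-1}Ee^{s\cdot X}$. Hence $EZ<\infty$.

In (3) we have $e^{s\cdot x(0)}\le e^{\|s\|_1\|x\|_\infty}Z$. Conditioning as at the end of Section 4 gives uniform integrability, and hence convergence. ∎

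## 6. Any number of FCFS queues in tandem

Fresh updates arrive as a Poisson process of rate $\lambda$. They pass through $n$ first-come first-served queues with infinite buffers and independent exponential service times of rates $\mu_1,\dots,\mu_n>\lambda$. Let $X$ be the stationary age at the output.

Put $\nu_k=\mu_k-\lambda$. Let $A,S,T$ be independent, with
$$A\sim\mathrm{Exp}(\lambda),\qquad S\sim\sum_k\mathrm{Exp}(\mu_k),\qquad T\sim\sum_k\mathrm{Exp}(\nu_k),$$
where the summands are independent. The variable $S+A$ is the age in Yates's preemptive line network [1, Theorem 5].

**Theorem 4.** For $x\ge0$,
$$P(X\le x)=P(T\le x)\,P(S+A\le x)+\lambda\,P(S>x)\,E(x-T)^+.\tag{9}$$
With $D=S-T$,
$$EX=\sum_{k=1}^n\frac1{\mu_k-\lambda}+E\Big[\frac2\lambda+D-\frac\lambda2D^2;\ D>0\Big].\tag{10}$$
If all $\mu_k=\mu$ and $\rho=\lambda/\mu$, then
$$\mu\,EX=\frac n{1-\rho}+\sum_{k=1}^n\binom{2n-k-1}{n-1}\frac{(1-\rho)^n}{(2-\rho)^{2n-k}}\Big(\frac2\rho+k-\frac{\rho k(k+1)}2\Big).\tag{11}$$
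For arbitrary rates, $Ee^{sX}<\infty$ exactly when $s<\theta:=\min(\lambda,\nu_1,\dots,\nu_n)$.

*Proof.* We use two classical facts [18, §2.2].

- The stationary queue lengths have law $\pi_q=\prod_k(1-\rho_k)\rho_k^{q_k}$, where $\rho_k=\lambda/\mu_k$.
- A typical packet's sojourn times at the successive queues are independent $\mathrm{Exp}(\nu_k)$ variables.

**Step 1: reversal.** Use one register for the monitor and one for each occupied queue position. From $\pi$, the reversed chain inserts packets into queue $n$ at rate $\mu_n\rho_n=\lambda$. It moves a packet from a nonempty queue $k$ to queue $k-1$, or out of the system if $k=1$, at rate $\lambda/\rho_k=\mu_k$.

Packets enter each queue at one end and leave at the other. So the reversed system is again an FCFS tandem, with the servers in the opposite order.

The monitor's lineage waits for the first inserted packet, follows it, and dies when it leaves. Every lineage dies in this way, so the system is stable. By Theorem 1(b), $X$ is distributed as the exit time of the first packet to arrive after time $0$ in the stationary reversed tandem. Since (9) is symmetric in the rates, we may number the servers in the order visited.

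Under the Palm measure of arrivals, let packet 0 arrive at time $0$. Let packet 1 arrive at time $A$ and exit at time $V$. Its sojourn time $V-A$ has the law of $T$. Put
$$\Lambda(x)=E(x-T)^+=\int_0^xF_T(u)\,du,$$
where $F$ and $f$ denote distribution functions and densities. The Palm inversion formula [19, Ch. 1] gives
$$P(X\le x)=\lambda E\int_0^A\mathbf 1\{V-u\le x\}\,du=\lambda\big[\Lambda(x)-E(x-V)^+\big].\tag{12}$$

**Step 2: two consecutive packets.** Let $U_k$ and $V_k$ be the exit times of packets 0 and 1 from server $k$, with $U_0=0$ and $V_0=A$. Then
$$V_k=\max(V_{k-1},U_k)+\sigma_k,\qquad\sigma_k\sim\mathrm{Exp}(\mu_k).$$
The variable $A$, the $\sigma_k$, and the increments $U_k-U_{k-1}\sim\mathrm{Exp}(\nu_k)$ are all independent.

For $0<u<v$, define $\Gamma_k(u,v)\,du=P(U_k\in du,\ V_k\le v)$. Let $f_k$ be the density of $\sigma_1+\dots+\sigma_k$. Let $B_k$ be the distribution function of $A+\sigma_1+\dots+\sigma_k$, and put $c_k=\prod_{i\le k}\nu_i/\mu_i$. We claim that
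$$\Gamma_k(u,v)=c_ke^{\lambda u}\big[f_k(u)B_k(v)-B_k(u)f_k(v)\big].\tag{13}$$
This form was suggested by determinantal formulas for last-passage percolation, such as [20]. We prove it directly.

For $k=1$,
$$\Gamma_1(u,v)=\nu_1e^{-\nu_1u}\int_u^v\mu_1e^{-\mu_1(v-z)}F_A(z)\,dz=\nu_1e^{-\nu_1u}\big[B_1(v)-e^{-\mu_1(v-u)}B_1(u)\big],$$
which is (13). For $k\ge2$,
$$\Gamma_k(u,v)=\int_0^u\!\!\int_u^v\nu_ke^{-\nu_k(u-w)}\mu_ke^{-\mu_k(v-z)}\,\Gamma_{k-1}(w,z)\,dz\,dw.$$
By the induction hypothesis this equals
$$c_ke^{\lambda u}\int_0^u\!\!\int_u^v\mu_k^2e^{-\mu_k(u+v-w-z)}\big[f_{k-1}(w)B_{k-1}(z)-B_{k-1}(w)f_{k-1}(z)\big]\,dz\,dw.$$
The integrand is antisymmetric in $(w,z)$, so its integral over $[0,u]^2$ vanishes. We may therefore let $z$ range over $[0,v]$. Each term then factors into two convolutions, which proves (13).

**Step 3: integration.** Write $B=B_n$ and $c=c_n$. Comparing Laplace transforms gives
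$$ce^{\lambda u}f_S(u)=f_T(u).\tag{14}$$
Since $B'(u)=\int_0^u\lambda e^{-\lambda(u-w)}f_S(w)\,dw$, we also have
$$B'=\lambda(F_S-B),\qquad ce^{\lambda u}B'(u)=\lambda F_T(u).$$
Integration by parts gives $c\int_0^xe^{\lambda u}B(u)\,du=ce^{\lambda x}B(x)/\lambda-\Lambda(x)$. Integrating (13) over $0<u<x$, with $v=x$, therefore yields
$$F_V=F_TB-f_TB/\lambda+f_S\Lambda=\big(F_S\Lambda-F_TB/\lambda\big)'.$$
Thus $E(x-V)^+=F_S(x)\Lambda(x)-F_T(x)B(x)/\lambda$. Substituting in (12) proves (9).

**Step 4: mean and tail.** By (9),
$$P(X>x)=P(\max(T,S+A)>x)-\lambda P(S>x)\Lambda(x).$$
The first term lies between $e^{-\theta x}$ and a polynomial multiple of it. The second is $O(x^ne^{-x\min_k\mu_k})$, and $\min_k\mu_k>\theta$. This gives the MGF domain.

Integrating over $x$ gives
$$EX=ET+E(D+A)^+-\tfrac\lambda2E(D^+)^2.$$
Conditioning on $D$,
$$E(D+A)^+=E[D+1/\lambda;\ D>0]+\lambda^{-1}E[e^{\lambda D};\ D<0].$$
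By (14), $e^{\lambda(s-t)}f_S(s)f_T(t)=f_T(s)f_S(t)$. Hence $E[e^{\lambda D};D<0]=P(D>0)$, and (10) follows.

For equal rates, run the stages of $S$ and $T$ simultaneously. Each stage completion belongs to $T$ with probability $(1-\rho)/(2-\rho)$. The weight of the $k$-th term in (11) is the probability that $T$ ends while $k$ stages of $S$ remain. Given this event, $D$ is Erlang$(k,\mu)$. This proves (11). ∎

**Comparison with earlier formulas.** For $n=1$, (11) reduces to the familiar $1+1/\rho+\rho^2/(1-\rho)$.

For $n=2$, $\mu=1$ and $\lambda=1/2$, it gives $31/6$. The expression $n\rho^2/(\mu-\lambda)+n/\mu+1/\lambda$ of [14, eq. (12)] gives $5$.

That expression can also be ruled out without (9). In Step 1, the first packet after time $0$ needs its arrival time plus its own service times to exit. It also leaves no earlier than it would if it arrived at time $0$, in which case its sojourn time would have the law of $T$. Hence
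$$EX\ge\max(1/\lambda+ES,\ ET).\tag{15}$$
For $n=10$, $\mu=1$ and $\lambda=1/2$, this gives $EX\ge20$, whereas the expression in [14] equals $17$.

**Corollary (optimal update rate).** For $n$ unit-rate queues,
$$\inf_\lambda EX=n+(\kappa+o(1))\sqrt n,\qquad \kappa=\min_{c>0}g(c),$$
where
$$g(c)=c+E\Big[\frac2c+Z_c-\frac c2Z_c^2;\ Z_c>0\Big]$$
and $Z_c$ is normal with mean $-c$ and variance $2$. The optimal rate is of order $n^{-1/2}$.

*Proof.* Let $\lambda\sqrt n\to c\in(0,\infty)$. Then $D/\sqrt n$ converges in law to $Z_c$, with bounded fourth moments. By (10), $(EX-n)/\sqrt n\to g(c)$. This holds along every such sequence, so the convergence is locally uniform in $c=\lambda\sqrt n$.

By (15), $(EX-n)/\sqrt n\ge\max(c,1/c)$. This confines the minimization to a compact interval of $c$. ∎

Numerically, $\kappa\approx1.54$, attained near $c=1.05$.

## 7. Status sampling on arbitrary graphs

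Consider a finite digraph with source $0$. Each edge $e=(u,w)$ carries a stationary, jointly measurable process $Z_e(t)\in[0,\infty)$ such that $\phi_e(t)=t-Z_e(t)$ is nondecreasing. The processes on different edges are independent.

At time $t$, node $w$ has received whatever $u$ knew at time $\phi_e(t)$. The source is always fresh, and nodes keep their freshest information. For a walk $\gamma=(e_1,\dots,e_m)$, put $\phi_\gamma=\phi_{e_1}\circ\dots\circ\phi_{e_m}$. The age at a node $v$ reachable from the source is
$$X_v(t)=t-\max_{\gamma:0\to v}\phi_\gamma(t).$$

For sampling at the points of a stationary point process, $Z_e(t)$ is the time since the last point. For renewal sampling with gaps $Y_e$, it has density $P(Y_e>z)/EY_e$. A link may also be a whole FCFS tandem, with $Z_e$ the age process of Section 6.

**Theorem 5.** For every such $v$ and every $t$,
$$X_v(t)\ \overset d=\ \min_{\gamma:0\to v}\ \sum_{e\in\gamma}Z_e(0).$$

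This contains the line formula of [1] and the stationary Poisson identity of [5].

*Proof.* By stationarity, take $t=0$. Discard the nodes with no path to $v$. Each $\phi_e$ is nondecreasing and satisfies $\phi_e(t)\le t$. So deleting a cycle from a walk cannot decrease its value, and maxima are attained on simple paths.

Put $b(w)=\max_{\gamma:w\to v}\phi_\gamma(0)$, with $b(v)=0$. Then $X_v(0)=-b(0)$.

Fix an edge $e=(u,w)$. A simple path starting at $w$ does not use $e$, so $b(w)$ depends only on the other edges. Moreover,
$$b(0)=\max\Big\{\max_{\gamma:0\to v,\ e\notin\gamma}\phi_\gamma(0),\ \ \max_{\gamma:0\to u,\ e\notin\gamma}\phi_\gamma\big(\phi_e(b(w))\big)\Big\},$$
with empty maxima equal to $-\infty$. Indeed, each term on the right is the value of a walk from $0$ to $v$. By monotonicity, the value of each simple path is at most one of these terms.

So $b(0)$ is unchanged if the process $Z_e$ is replaced by the constant $Z_e(b(w))$. By independence and stationarity, this constant has the law of $Z_e(0)$ and is independent of the other edges. Replacing $Z_e$ by the constant process $Z_e(0)$ therefore preserves both the law of $X_v(0)$ and the hypotheses.

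Do this for every edge in turn. When all the processes are constant, the age is the stated shortest-path distance. ∎

**Example.** Take a bidirectional ring of $n$ nodes with i.i.d. links and $m=EZ_e(0)\in(0,\infty)$. Let the source update each node at Poisson rate $\lambda/n$. By Theorem 5,
$$P(X_v>x\sqrt n)=E\exp\Big(-\frac\lambda n\sum_u\big(x\sqrt n-\operatorname{dist}(u,v)\big)^+\Big),$$
where dist is the weighted distance in the ring. By the law of large numbers, each direction contributes $(1+o(1))x^2n/(2m)$ to the sum. Hence
$$P(X_v>x\sqrt n)\to e^{-\lambda x^2/m}.$$
For identically distributed links, this refines the $\sqrt n$ scaling of [9] to a limit law for the age.
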